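\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\Ker{{\rm Ker}\,}

\begin{document}

\title{\bf Commuting subgroups of irreducible Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Paris: an infinite irreducible Coxeter group is not a direct product
of two non-trivial subgroups, and, unless it is affine, neither is any of its finite index subgroups. The
proof uses linear algebra and the fact that the length of an element counts the positive roots that it makes
negative. We also deduce Paris's uniqueness theorems for Remak decompositions and virtual strong Remak
decompositions.
\end{abstract}


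\section{Introduction}

Consider a finite set $S$ and a {\it Coxeter matrix} $(m_{s\,t})_{s,t \in S}$, that is, a symmetric matrix
with $1$ on the diagonal and entries in $\{2,3,\dots,\infty\}$ elsewhere. The associated {\it Coxeter group}
is
\[
W = \langle S \mid (st)^{m_{s\,t}}=1 \text{ whenever } m_{s\,t}<\infty \rangle\,.
\]
Its {\it Coxeter graph} $\Gamma$ has vertex set $S$, with $s$ and $t$ adjacent when $m_{s\,t} \ge 3$. One calls
$W$ {\it irreducible} when $\Gamma$ is connected.

Let $V$ be the real vector space with basis $(\alpha_s)_{s \in S}$, equipped with the {\it canonical form}
$\langle \alpha_s,\alpha_t \rangle = -\cos(\pi/m_{s\,t})$. Thus $\langle \alpha_s,\alpha_s \rangle=1$, and
$-1 \le \langle \alpha_s,\alpha_t \rangle \le 0$ for $s \neq t$. The formula
$sx = x-2\langle x,\alpha_s \rangle \alpha_s$ defines an action of $W$ on $V$ which preserves the form. The
graph $\Gamma$ is {\it spherical} if the form is positive definite, and {\it affine} if the form is positive
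semidefinite and degenerate. In the remaining case we call $\Gamma$ {\it indefinite}.

A group is {\it indecomposable} if it is not the direct product of two non-trivial subgroups. An infinite
group is {\it strongly indecomposable} if each of its finite index subgroups is indecomposable. Paris
\cite[Theorem 4.1]{Paris} proved that, for $\Gamma$ connected, $W$ is indecomposable when $\Gamma$ is
non-spherical and strongly indecomposable when $\Gamma$ is indefinite. Our purpose is to give an elementary
proof of this theorem (see Theorem \ref{main}).

The original proof depends on two theorems of Krammer \cite{Krammer} about elements lying in no proper
parabolic subgroup, one on their powers and one on their centralizers. It also needs the existence of such
elements, parabolic closures, normalizers of parabolic subgroups, and the theorem that reflection subgroups
are Coxeter groups. Qi's proof \cite{Qi} has the same ingredients. De Cornulier and de la Harpe
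\cite{CorHar} argue through algebraic groups. That route requires the Zariski closure of $W$, computed by
Benoist and de la Harpe \cite{BenHar}, and the simplicity of orthogonal Lie algebras, for which the signature
$(2,2)$ has to be ruled out (compare \cite{Cor1}). Both \cite{Paris} and \cite{CorHar} treat the affine case
through the structure of affine Weyl groups. Nuida \cite{Nuida} obtains the first half of the theorem, even
for infinite $S$, by determining the centralizers of the normal subgroups generated by involutions.

None of these results is used here. Suppose that $\Gamma$ is connected and indefinite, that $A \times B$ has
finite index in $W$, and that $a \in A$ has infinite order. By counting sign changes we find an
$\langle a \rangle$-orbit of roots which is stable under a finite index subgroup $B_0$ of $B$. On this orbit
$B_0$ acts by powers of $a$, so $B_0$ has an eigenvector. But, modulo the radical of the form, $A \times B_0$
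acts irreducibly. Hence $B_0$ acts by scalars and is trivial, and the triviality of $B$ follows at once.

The two tools in this argument are known, and what we offer is the observation that together they suffice.
The orbits of Section 2 are those of Krammer's odd roots. That they are finite in number and permuted by the
centralizer is due to him (\cite[Section 5]{Krammer}, see also \cite{HolWeg}), and our count is the usual one
for commensurated subsets \cite{Cor2}. The irreducibility theorem of Section 3, with the idea of
intersecting an invariant subspace with a reflecting hyperplane, goes back to de la Harpe
\cite[Lemma 1]{Harpe} (see also \cite{Fendler}, \cite{Marquis}). Faithfulness modulo the radical is due to
Vinberg (\cite[Proposition 13]{Vinberg}, see also \cite[Proposition 6.1.3]{Krammer}). We prove all of these
in the form needed, so that Theorem \ref{main} rests only on the textbook facts of Proposition
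\ref{classical}.

The proof is complete at the end of Section 4. Section 5 derives from it the two uniqueness theorems of
\cite{Paris}.


\section{Orbits of roots}

In this section $\Gamma$ is any Coxeter graph. Let $\Phi=\{w\alpha_s;\ w \in W,\ s \in S\}$ be the set of
{\it roots}, let $\Phi^+$ be the set of roots whose coordinates are all non-negative, and let
$\Phi^-=-\Phi^+$. For $w \in W$, put $\Phi_w=\Phi^+ \cap w^{-1}\Phi^-$, and write $\lg(w)$ for the length of
$w$ in the generators $S$.

\begin{proposition}[{\cite[Sections 5.4, 5.6, 6.4]{Humphreys}}]\label{classical}
The action of $W$ on $V$ is faithful, $\Phi=\Phi^+ \sqcup \Phi^-$, and $|\Phi_w|=\lg(w)$ for all $w \in W$.
The group $W$ is finite if and only if $\Gamma$ is spherical.
\end{proposition}

In particular, each element of $W$ changes the sign of only finitely many roots, and $\Phi^+$ is infinite if
$W$ is. Call a set of roots {\it two-sided} if it contains infinitely many roots of each sign.

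\begin{proposition}\label{orbits}
Let $a \in W$ have infinite order. The set of two-sided $\langle a \rangle$-orbits in $\Phi$ is finite and
non-empty, and the centralizer of $a$ permutes it.
\end{proposition}

\begin{proof}
An orbit with roots of both signs contains two roots $\beta$ and $a\beta$ of opposite signs, so it meets the
finite set $\Phi_a \cup -\Phi_a$. Hence there are finitely many such orbits, say $O_1,\dots,O_k$. For
$p \in \Z$, the set $\Phi_{a^p}$ lies in their union, and $a^p$ maps $\Phi_{a^p} \cap O_i$ injectively into
$O_i \cap \Phi^-$. Therefore
\[
\lg(a^p) \le \sum_{i=1}^k \min \big( |O_i \cap \Phi^+|,\ |O_i \cap \Phi^-| \big)\,.
\]
The left-hand side is unbounded, so some $O_i$ is two-sided. An element commuting with $a$ sends orbits to
orbits, and it preserves two-sidedness because it changes only finitely many signs.
\end{proof}


\section{Irreducibility}

Extend the canonical form bilinearly to $V_\C=V \otimes \C$, let $V^0$ be its radical, and put
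$U=V_\C/V^0$. The form and the action of $W$ pass to $U$. An {\it eigenvector} of a subgroup $G \subset W$
means a common eigenvector of its elements, that is, a non-zero vector in one of the {\it weight spaces}
\[
U_\chi=\{x \in U;\ gx=\chi(g)x \text{ for all } g \in G\}\,, \qquad \chi \in {\rm Hom}(G,\C^*)\,.
\]

\begin{theorem}\label{irreducible}
If $\Gamma$ is connected and indefinite, then every finite index subgroup of $W$ acts irreducibly on $U$.
\end{theorem}

We need two lemmas. The first is classical \cite[Chap. 5, \S\ 4]{Bourbaki}, and the last part of the second
is a special case of a theorem of Howlett \cite{Howlett}.

\begin{lemma}\label{invariant}
If $\Gamma$ is connected, then every proper $W$-invariant subspace of $V_\C$ lies in $V^0$. In particular,
$W$ acts irreducibly on $U$.
\end{lemma}

\begin{proof}
If an invariant subspace contains a vector $x$ with $\langle x,\alpha_s \rangle \neq 0$, then it contains
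$x-sx$, hence $\alpha_s$. For the same reason it then contains $\alpha_t$ for each neighbor $t$ of $s$, and so
for each $t \in S$.
\end{proof}

\begin{lemma}\label{indefinite}
Let $\Gamma$ be connected and indefinite.
\begin{enumerate}
\item $\dim U \ge 3$.
\item No non-empty sum of positive roots lies in $V^0$.
\item The identity is the only element of $W$ which acts on $U$ as a scalar.
\item If $S=\{s_1,\dots,s_n\}$, then $c=s_1 \cdots s_n$ has infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $V$ is spanned, modulo its radical, by two vectors $\alpha_s,\alpha_t$. Since
$|\langle \alpha_s,\alpha_t \rangle| \le 1$, the form is then positive semidefinite.

(2) Suppose that $\delta=\sum_s \delta_s\alpha_s \in V^0$ is such a sum. If $\delta_s=0$, then
$\langle \delta,\alpha_s \rangle=0$ forces $\delta_t=0$ for each neighbor $t$ of $s$. As $\Gamma$ is connected,
all the $\delta_s$ are therefore positive. Write any $x \in V$ as $\sum_s x_s\delta_s\alpha_s$. The relations
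$\langle \delta,\alpha_s \rangle=0$ give
\[
\langle x,x \rangle = -\frac12 \sum_{s \neq t} \langle \alpha_s,\alpha_t \rangle\, \delta_s \delta_t\,
(x_s-x_t)^2 \ge 0\,,
\]
so the form is again positive semidefinite.

(3) Suppose that $w \neq 1$ acts as the scalar $\varepsilon$. It preserves the form, so $\varepsilon=\pm 1$.
Choose $\beta$ in $\Phi_w$ if $\varepsilon=1$, and in $\Phi^+ \setminus \Phi_w$ if $\varepsilon=-1$. Then
$\beta-\varepsilon w\beta$ is a sum of two positive roots and lies in $V^0$, against (2).

(4) Suppose that $c$ has finite order $h$. Choose a positive root $\beta$ outside the finite set
$\bigcup_i \Phi_{c^i}$. Then $x=\beta+c\beta+\dots+c^{h-1}\beta$ is a sum of positive roots and $cx=x$. The
vector $s_1x-x=s_2 \cdots s_nx-x$ lies both in $\R\alpha_{s_1}$ and in the span of
$\alpha_{s_2},\dots,\alpha_{s_n}$, so it is zero. By induction every $s_i$ fixes $x$. Thus $x \in V^0$, against
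(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}]
Suppose that a finite index subgroup $G$ acts reducibly. After shrinking $G$, we may take it normal in $W$.

Whenever $W$ permutes a family of proper subspaces of $U$ which pairwise intersect in $\{0\}$, these
subspaces have dimension at most $1$. Indeed, a member $E$ of dimension at least $2$ contains, for each
$s \in S$, a non-zero vector of the hyperplane fixed by $s$. So $sE=E$ for all $s$, against Lemma
\ref{invariant}.

Applied to the minimal non-zero $G$-invariant subspaces, this remark shows that $G$ has an eigenvector.
Applied to the weight spaces of $G$, which are proper by Lemma \ref{indefinite}(3), it shows that
$\dim U_\chi \le 1$ for all $\chi$.

Let $e \in U_\chi$ be any eigenvector of $G$. If $\langle e,e \rangle \neq 0$, then $\chi^2=1$, so the orbit
$Ge$ is finite, and so is $We$. This is impossible, because $We$ spans $U$ and the infinite group $W$ acts
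faithfully on $U$. So $\langle e,e \rangle=0$, and
\[
\langle e,se \rangle = -2 \langle e,\alpha_s \rangle^2 \quad \text{for all } s \in S\,.
\]
Thus either $se=e$, or $\langle e,se \rangle \neq 0$. In the second case the eigenvector $se$ has weight
$\chi^{-1}$, since $G$ preserves the form. It follows that $U_\chi+U_{\chi^{-1}}$ is a non-zero $W$-invariant
subspace of dimension at most $2$. This contradicts Lemmas \ref{invariant} and \ref{indefinite}(1).
\end{proof}


\section{Indecomposability}

We now prove Paris's theorem. The argument does not need the product to be direct, so we state it for
subgroups which {\it commute}, meaning that they centralize each other.

\begin{theorem}\label{main}
Let $\Gamma$ be connected and non-spherical, and let $A,B$ be commuting subgroups of $W$.
\begin{enumerate}
\item If $AB=W$, then $A$ or $B$ is trivial. In particular, $W$ is indecomposable.
\item If $\Gamma$ is indefinite and $AB$ has finite index in $W$, then $A$ or $B$ is trivial. In particular,
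$W$ is strongly indecomposable when $\Gamma$ is indefinite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $s \in S$ and write $s=ab$ with $a \in A$ and $b \in B$. Both $a$ and $b$ commute with $s$, so they
preserve its $(-1)$-eigenspace $\R\alpha_s$ and send $\alpha_s$ to $\pm\alpha_s$. One of them, say $a$, sends
it to $-\alpha_s$. Then $a$ negates every root of the orbit $B\alpha_s$, so this orbit is finite. The vectors
of $V_\C$ with finite $B$-orbit form a subspace, which is $W$-invariant because $B$ is normal. It contains
$\alpha_s$, so it is $V_\C$ by Lemma \ref{invariant}. Hence $B$ is finite.

The projection $P=\frac{1}{|B|}\sum_{g \in B} g$ of $V_\C$ onto the $B$-fixed vectors commutes with $W$. Its
kernel and image cannot both lie in $V^0$, so $P=0$ or $P={\rm Id}$, again by Lemma \ref{invariant}. But
$P\beta \neq 0$ for any positive root $\beta$ outside the finite set $\bigcup_{g \in B}\Phi_g$. So
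$P={\rm Id}$, and $B=\{1\}$.

(2) We first note the following.
\begin{itemize}
\item[$(*)$] {\it If $B' \subset W$ is a subgroup which commutes with $A$ and has an eigenvector in $U$, and
if $AB'$ has finite index in $W$, then $B'=\{1\}$.}
\end{itemize}
Indeed, a non-zero weight space of $B'$ is invariant under $AB'$, so it is $U$ by Theorem
\ref{irreducible}, and Lemma \ref{indefinite}(3) applies.

By Lemma \ref{indefinite}(4), the finite index subgroup $AB$ has an element of infinite order. Since $A$ and
$B$ commute, so does one of them. By symmetry, let $a \in A$ have infinite order. Proposition \ref{orbits}
gives an orbit $O=\langle a \rangle\alpha \subset \Phi$ whose stabilizer $B_0$ in $B$ has finite index in $B$.
If $b \in B_0$, then $b\alpha=a^k\alpha$ for some $k$, and $b$ agrees with $a^k$ on all of $O$ because it
commutes with $a$.

Let $E$ be the span of the image of $O$ in $U$. It is $a$-invariant, and it is non-zero because
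$\langle \alpha,\alpha \rangle=1$. Every element of $B_0$ acts on $E$ as a power of $a$, so an eigenvector of
$a$ in $E$ is an eigenvector of $B_0$. By $(*)$, $B_0=\{1\}$. Thus $B$ is finite, and $A$ has finite index in
$W$. Now $(*)$ applies to every cyclic subgroup of $B$, and $B=\{1\}$.
\end{proof}


\section{Remak decompositions}

A {\it Remak decomposition} of a group expresses it as a finite direct product of non-trivial indecomposable
subgroups. A {\it virtual strong Remak decomposition} expresses some finite index subgroup as a finite direct
product of strongly indecomposable subgroups. An automorphism is {\it central} if it induces the identity on
the quotient by the center.

Let $\Gamma$ be arbitrary, and write $W=W_1 \times \dots \times W_q \times F$. Here $W_1,\dots,W_p$ correspond
to the indefinite components of $\Gamma$, $W_{p+1},\dots,W_q$ correspond to the affine ones, and $F$ is finite.
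Fix a Remak decomposition $F=F_1 \times \dots \times F_r$ and a finite index subgroup $R \simeq \Z^d$ of
$W_{p+1} \times \dots \times W_q$ (see \cite[Chap. 6, \S\ 2]{Bourbaki}). By Theorem \ref{main}, the $W_i$ and
the $F_j$ form a Remak decomposition of $W$, while $W_1,\dots,W_p$ and $d$ cyclic factors of $R$ form a
virtual strong one. The next two statements are Theorems 5.2 and 6.1 of \cite{Paris}.

\begin{theorem}\label{remak}
If $W=H_1 \times \dots \times H_m$ is a Remak decomposition, then $m=q+r$ and, after renumbering the $H_j$,
some central automorphism of $W$ sends each $W_i$ to $H_i$ and each $F_j$ to $H_{q+j}$.
\end{theorem}

\begin{theorem}\label{virtual}
If $H=H_1 \times \dots \times H_m$ is a virtual strong Remak decomposition of $W$, then $m=p+d$. Moreover,
there are a virtual strong Remak decomposition
$K=A_1 \times \dots \times A_p \times B_1 \times \dots \times B_d$ of $W$ and a central automorphism $\varphi$
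of $K$ such that, after renumbering the $H_j$,
\begin{itemize}
\item $A_i$ has finite index in $W_i$, and $\varphi(A_i)$ has finite index in $H_i$;
\item $B_j \simeq \Z$, $\varphi(B_j)$ has finite index in $H_{p+j}$, and $B_1 \times \dots \times B_d$ has
finite index in $R$.
\end{itemize}
\end{theorem}

Both follow by projecting onto the components, as in the proof of \cite[Theorem 1.3]{Qi}. Put $H=W$ and $l=q$
in the first theorem, and $l=p$ in the second. Let $\pi_i:W \to W_i$ and $\kappa_j:H \to H_j$ be the
projections.

\begin{lemma}\label{kernels}
The $H_j$ can be renumbered so that $\Ker \kappa_i=H \cap \Ker \pi_i$ for $1 \le i \le l$.
\end{lemma}

\begin{proof}
Fix $i \le l$, and put $A=H \cap W_i \neq \{1\}$ and $C=H \cap \Ker \pi_i$. By Theorem \ref{main}, exactly one
of the commuting subgroups $\pi_i(H_j)$ is non-trivial. For this $j$ we have $\pi_i\kappa_j=\pi_i$ on $H$.
Hence $\Ker \kappa_j \subset C$ and $\kappa_j(A) \neq \{1\}$. Also, $\pi_i$ is injective on $\kappa_j(A)$ and
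trivial on $\kappa_j(C)$, so these two commuting subgroups generate a direct product. This product is $H_j$
in the first setting and has finite index in $H_j$ in the second. In both settings it is indecomposable, so
$\kappa_j(C)=\{1\}$ and $\Ker \kappa_j=C$. Different values of $i$ give different values of $j$, because $A$
lies in $\Ker \pi_k$ for $k \neq i$ but not in $\Ker \pi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{remak}]
For $i \le q$, put $N_i=\Ker \kappa_i=\Ker \pi_i$, so that $W=W_i \times N_i=H_i \times N_i$. Then $\kappa_i$
maps $W_i$ isomorphically onto $H_i$, and intersecting the $N_i$ gives $F=H_{q+1} \times \dots \times H_m$. By
the Krull-Remak-Schmidt theorem \cite[Section 3.3]{Robinson}, two Remak decompositions of a finite group agree
up to a central automorphism and the order of the factors. So $m=q+r$ and, after renumbering, a central
automorphism $\psi$ of $F$ sends each $F_j$ to $H_{q+j}$.

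Let $\varphi$ be the automorphism of $W$ equal to $\kappa_i$ on $W_i$ and to $\psi$ on $F$. For $w \in W_i$,
the element $w^{-1}\kappa_i(w)$ lies in $N_i$, so it centralizes $W_i$. It centralizes $N_i$ too, since $w$ and
$\kappa_i(w)$ do. Hence $\varphi$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{virtual}]
Replacing each $H_j$ by a finite index subgroup, we may assume that
$H \subset W_1 \times \dots \times W_p \times R$. Intersecting the kernels in Lemma \ref{kernels} gives
\[
B := H \cap R = H_{p+1} \times \dots \times H_m\,.
\]
This group is central in $H$ and has finite index in $R \simeq \Z^d$. So each of its indecomposable factors
$B_j:=H_{p+j}$ is infinite cyclic, and $m=p+d$.

Put $A_i=H \cap W_i$, which is strongly indecomposable by Theorem \ref{main}, and
$K=A_1 \times \dots \times A_p \times B$. Let $\zeta:H \to B$ be the projection with kernel
$H_1 \times \dots \times H_p$. The formula $\varphi(wu)=w\,\zeta(w)^{-1}u$, for
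$w \in A_1 \times \dots \times A_p$ and $u \in B$, defines a central automorphism of $K$ which fixes $B$
pointwise. By Lemma \ref{kernels}, $\kappa_k(A_i)=\{1\}$ for distinct $i,k \le p$. Hence
$\varphi(A_i)=\kappa_i(A_i)=\kappa_i(K)$, which has finite index in $H_i$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BenHar}
Y. Benoist, P. de la Harpe, {\it Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. {\bf 140}
(2004), 1357--1366.

\bibitem{Bourbaki}
N. Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{Cor1}
Y. de Cornulier, {\it Semisimple Zariski closure of Coxeter groups}, arXiv:1211.5635.

\bibitem{Cor2}
Y. Cornulier, {\it Group actions with commensurated subsets, wallings and cubings}, arXiv:1302.5982.

\bibitem{CorHar}
Y. de Cornulier, P. de la Harpe, {\it D\'ecompositions de groupes par produit direct et groupes de Coxeter},
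in: Geometric group theory, Trends Math., Birkh\"auser, Basel, 2007, 75--102.

\bibitem{Fendler}
G. Fendler, {\it Simplicity of the reduced $C^*$-algebras of certain Coxeter groups}, Illinois J. Math.
{\bf 47} (2003), 883--897.

\bibitem{Harpe}
P. de la Harpe, {\it Groupes de Coxeter infinis non affines}, Exposition. Math. {\bf 5} (1987), 91--96.

\bibitem{HolWeg}
R. Hollenbach, P. Wegener, {\it The centralizer of a Coxeter element}, arXiv:1912.01529.

\bibitem{Howlett}
R. B. Howlett, {\it Coxeter groups and $M$-matrices}, Bull. London Math. Soc. {\bf 14} (1982), 137--141.

\bibitem{Humphreys}
J. E. Humphreys, {\it Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Krammer}
D. Krammer, {\it The conjugacy problem for Coxeter groups}, Ph.D. thesis, Utrecht, 1994; Groups Geom. Dyn.
{\bf 3} (2009), 71--171.

\bibitem{Marquis}
L. Marquis, {\it Coxeter group in Hilbert geometry}, Groups Geom. Dyn. {\bf 11} (2017), 819--877.

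\bibitem{Nuida}
K. Nuida, {\it On the direct indecomposability of infinite irreducible Coxeter groups and the isomorphism
problem of Coxeter groups}, Comm. Algebra {\bf 34} (2006), 2559--2595.

\bibitem{Paris}
L. Paris, {\it Irreducible Coxeter groups}, Internat. J. Algebra Comput. {\bf 17} (2007), 427--447;
arXiv:math/0412214.

\bibitem{Qi}
D. Qi, {\it On irreducible, infinite, non-affine Coxeter groups}, Fund. Math. {\bf 193} (2007), 79--93;
arXiv:math/0603670.

\bibitem{Robinson}
D. J. S. Robinson, {\it A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Vinberg}
E. B. Vinberg, {\it Discrete linear groups generated by reflections}, Math. USSR Izv. {\bf 5} (1971),
1083--1119.

\end{thebibliography}

\end{document}
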